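# Local models for the whole Rapoport–Zink tower of local shtukas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arasteh Rad proved that a Rapoport–Zink space of local $P$-shtukas is, étale locally, formally étale over its bound. We extend this theorem to the normalized integral models at all levels $K\subset P(\mathbb F_q[[z]])$. A single tower of formal schemes of finite type, independent of the isogeny class, is a local model for all of them. Under mild conditions on $p$, we then show that at tame levels, such as pro-$p$ Iwahori level, these models are strongly $F$-regular, hence Cohen–Macaulay. The main step is that Iwahori local models are Gorenstein. At wild levels the Cohen–Macaulay property can fail.

## 1. Introduction

### 1.1 Setting

Let $O=\mathbb F_q[[z]]$, let $p$ be its characteristic, and let $k=\overline{\mathbb F}_q$. Let $P$ be a smooth affine $O$-group scheme with connected reductive generic fibre $G$. Let $R=k[[\pi]]$ be a finite extension of $k[[\zeta]]$. We work with functors on $R$-algebras $B$ in which $\pi$ is nilpotent. Put
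$$LP(B)=P(B((z))),\qquad L^+P(B)=P(B[[z]]),\qquad P_n(B)=P(B[z]/z^n).$$
These are defined over $\mathbb F_q$. The Frobenius $\sigma$ raises coefficients to the $q$-th power and fixes $z$. Put $L^{\ge n}P=\ker(L^+P\to P_n)$, $K_n=\ker(P(O)\to P(O/z^n))$ and $\mathrm{Fl}=LP/L^+P$.

A *bound* is an $L^+P$-stable closed ind-subscheme $Z\subset \mathrm{Fl}$ whose special fibre $Z_k$ is a quasi-compact scheme. Let $\tilde Z\subset LP$ be its preimage. Then $Z^{(n)}=\tilde Z/L^{\ge n}P$ is a $P_n$-torsor over $Z$. For $b\in LP(k)$ put
$$u_b(g)=\sigma(g)^{-1}b^{-1}g,\qquad \tilde M_b=\{g\in LP: u_b(g)\in\tilde Z\},\qquad M_b=\tilde M_b/L^+P .$$
This is the Rapoport–Zink space. The point $g$ corresponds to the shtuka $(L^+P,u_b(g)^{-1}\sigma)$ with the quasi-isogeny $g$ to $(L^+P,b\sigma)$. By [AH, Thm. 4.18], $M_b$ is a formal scheme locally formally of finite type over $R$.

To define level covers we need a generic fibre. Call $Z$ *good* if:

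1. $Z$ is a $\pi$-adic formal scheme of finite type whose affine rings become reduced after inverting $\pi$;
2. for some closed embedding $P\subset GL_r$ and some $N$, the matrices $(z-\zeta)^Nu^{\pm1}$ have entries in $B[[z]]$ for all $B$ and all $u\in\tilde Z(B)$.

Apart from reducedness, these conditions are part of the axioms of [HV2]. They hold for the completion of the local model $\mathbf M_{P,\mu}$, the closure in the Beilinson–Drinfeld Grassmannian of the Schubert variety of a cocharacter $\mu$.

A *slice* is a pair $(V,s)$, where $V\to Z$ is étale, $V_k$ is affine, and $s:V\to\tilde Z$ lifts $V\to Z$.

Let $Z$ be good and $K_n\subset K\subset P(O)$, with $n\ge1$. Level-$K$ structures are the solutions of Lang's equation $\sigma(t)=ut$ in $P_n$, taken modulo $K$. They form a finite étale cover of the generic fibre. Taking integral closures in this cover gives finite morphisms
$$M_{b,K}\to M_b,\qquad Z^{(n)}_K\to Z^{(n)},\qquad V_K\to V .$$
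Details are in §3. If $P$ has connected fibres and $Z$ is flat and normal, then $M_{b,P(O)}=M_b$.

### 1.2 Previous results

**Local models.** The main theorem of Arasteh Rad [AR] gives a roof $M_b\leftarrow\bullet\to Z$. The left arrow is an $L^+P$-torsor, the right arrow is formally smooth, and suitable étale local sections give formally étale maps to $Z$. This concerns only the level $P(O)$. The same paper obtains étale local algebraizability when $P$ is parahoric and $b$ comes from a global shtuka, and remarks that global methods look inevitable.

**Higher level.** Hartl and Viehmann [HV2] construct the tower on generic fibres. Genestier and Lafforgue [GL] map global shtukas to stacks of restricted shtukas in order to study nearby cycles at deep level. Drinfeld [Dr] describes the integral Lubin–Tate tower. Bieker [Bi] constructs, by a different method, integral models at deep Bruhat–Tits levels.

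For Shimura varieties, Pappas and Rapoport [PR2] propose toric models at $\Gamma_1(p)$-type level, which they expect to be rarely normal. They avoid the normalization because "there seems no systematic way of analyzing" its local structure.

**Singularities at parahoric level.** Normal local models are Cohen–Macaulay [HR, FHLR, HSY]. In equal characteristic they are $F$-rational, odd unitary groups for $p=2$ aside [FHLR]. Cass [Ca2] proves strong $F$-regularity at Iwahori level for $p>2$ and split groups with almost simple, simply connected derived group.

The Gorenstein property at Iwahori level is known for unramified groups and minuscule $\mu$, by He [He] and Brion–Polo [BP]. Peng [Pe] surveys the known cases and shows that it usually fails at other parahoric levels of $GL_n$.

### 1.3 New results

**Theorem A.** Let $Z$ be any bound. There is one slice $(V,s)$ such that the following holds for every $b$ and every $n\ge1$.

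1. $M_b$ has an étale covering by affine formal schemes $U$, each with a lift $g:U\to\tilde M_b$ and a formally étale map $\phi:U\to V$ such that $u_b(g)=s\circ\phi$ in $Z^{(n)}(U)$. Conversely, each point of $V(k)$ is in the image of such a $\phi$ for some $b$.

Suppose moreover that $Z$ is good, and let $K_n\subset K\subset P(O)$.

2. There is a roof $M_{b,K}\leftarrow M^\sharp_{b,K}\to Z^{(n)}_K$. The left arrow is a torsor under a smooth affine $R$-group of finite type, and the right arrow is formally smooth.
3. For $U$ as in (1), we have $U\times_{M_b}M_{b,K}\cong U\times_VV_K$. One can choose each $U$ to be the completion, along a closed subscheme, of an affine formal scheme étale over $V$.
4. Suppose that $Z$ is the completion of an $R$-scheme of finite type, which is automatic for parahoric $P$ [HV2, Prop. 2.6]. Then $V$ can be chosen so that every $V_K$ is such a completion. Both $M_b$ and $M_{b,K}$ are étale locally completions of $R$-schemes of finite type along closed subschemes.

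Composing $\phi$ with $V\to Z$ recovers the formally étale charts of [AR]. Parts (2) and (3) extend the roof and the charts to all levels. Part (4) has no global hypothesis, and its proof is local.

For the second theorem we assume:

**(H)** $P$ is parahoric, $p\nmid|\pi_1(G_{\rm der})|$, and if $p=2$ the relative root system of $G$ over $k((z))$ is reduced.

Wild ramification is allowed, and $\mu$ is arbitrary. We take $R$ to be the ring of integers of the completed maximal unramified extension of the reflex field, and $Z$ the completion of $\mathbf M_{P,\mu}$. We say that a formal scheme has a property of rings if it has an étale covering by formal spectra of rings with that property.

**Theorem B.** Assume (H). Let $K$ contain an open normal subgroup of $P(O)$ of index $m$ prime to $p$. Let $R'=R[\pi^{1/m}]$, and let $M'_{b,K}$ be the normalization of $M_{b,K}\otimes_RR'$.

1. $M_{b,K}$ and $M'_{b,K}$ are strongly $F$-regular. In particular they are Cohen–Macaulay.
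2. The special fibre of $M'_{b,K}$ is reduced and locally Frobenius split.
3. If $P$ is an Iwahori group scheme, then $\mathbf M_{P,\mu}$, $M_b$ and $M'_{b,K}$ are Gorenstein.

This covers the pro-$p$ Iwahori subgroup and the analogues of all the levels considered in [PR2]. In §6 we give the pro-$p$ Iwahori model explicitly for split groups, and show that the condition on $K$ cannot be dropped.

## 2. A chart that works for all $b$ and $n$

Throughout, $B\to B_0$ is a surjection with square-zero kernel. We use two facts.

**(F)** The $q$-Frobenius of $B$ factors through a map $j:B_0\to B$. So $\sigma(g)=j(g_0)$ depends only on the image $g_0\in LP(B_0)$ of $g\in LP(B)$.

**(L)** An $L^+P$-torsor over $B$ is the same as a $P$-torsor over $B[[z]]$, and is trivial étale locally on $B$ [AH, Prop. 2.4]. As $P$ is smooth, every $L^+P$-torsor is formally smooth over its base. Let $f\in R[z]$ be monic and congruent modulo $\pi$ to a positive power of $z$. Then the map from an $L^+P$-torsor to its reduction modulo $f$ is surjective on $B$-points and formally smooth. Indeed, $B[[z]]$ is $f$-adically complete, and
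$$B[[z]]\to B[[z]]/f\times_{B_0[[z]]/f}B_0[[z]]$$
is surjective with square-zero kernel. This applies to $\tilde Z\to Z^{(n)}$ for $n\ge1$.

The first lemma is essentially the argument of [AR].

**Lemma 1.** (a) The map $u_b:\tilde M_b\to\tilde Z$ is formally étale.

(b) If $U\to M_b$ is étale and $g:U\to\tilde M_b$ lifts it, then the induced map $[u_b(g)]:U\to Z$ is formally étale.

*Proof.* Fix $g_0\in\tilde M_b(B_0)$ and put $c=j(g_0)^{-1}b^{-1}\in LP(B)$. By (F), $u_b(g')=cg'$ for every lift $g'$ of $g_0$. So a lift $u$ of $u_b(g_0)$ comes from exactly one lift of $g_0$, namely $c^{-1}u$. This proves (a).

For (b), let $x_0\in U(B_0)$ and $g_0=g(x_0)$. Lifts of $x_0$ correspond to lifts of $[g_0]$ in $M_b(B)$. By (L), every lift of $[g_0]$ in $\mathrm{Fl}(B)$ has the form $[g']$ with $g'$ lifting $g_0$. It lies in $M_b$ exactly when $c[g']\in Z(B)$. Hence multiplication by $c$ is a bijection from the lifts of $[g_0]$ in $M_b(B)$ to the lifts of $[u_b(g_0)]$ in $Z(B)$. For a lift $x$ of $x_0$, it sends $[g(x)]$ to $[u_b(g(x))]$. ∎

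**Lemma 2.** For any slice $(V,s)$, the map
$$a:V\times L^+P\to\tilde Z,\qquad a(v,h)=\sigma(h)^{-1}s(v)h,$$
is formally smooth.

*Proof.* Let $u\in\tilde Z(B)$ lift $a(v_0,h_0)$. Choose a lift $h_1$ of $h_0$. Then $\sigma(h_1)uh_1^{-1}\in\tilde Z(B)$ lifts $s(v_0)$. Since $V\to Z$ is étale, its class in $Z(B)$ comes from a lift $v$ of $v_0$. So $\sigma(h_1)uh_1^{-1}=s(v)e$, with $e\in L^+P(B)$ trivial over $B_0$. By (F), $\sigma(e)=1$. Hence $u=a(v,eh_1)$. ∎

Next we need finite determinacy, uniformly in the shtuka. Results of this kind are due to Vasiu [Va] for crystals and to Hartl–Viehmann [HV1] for split reductive groups. We prove the version needed here. Fix a closed embedding $P\subset GL_r$.

**Lemma 3.** Let $u\in LP(k)$ be such that $z^Nu^{\pm1}$ are integral matrices, and put $c=2N\dim G$. Every $u'\in u\cdot L^{\ge 2c+1}P(k)$ equals $\sigma(h)^{-1}uh$ for some $h\in L^+P(k)$.

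*Proof.* Let $\Lambda=\operatorname{Lie}P\otimes_Ok[[z]]$, a direct summand of $M_r(k[[z]])$. Put $\Phi(X)=u^{-1}\sigma(X)u$. Then $\delta=z^{2N}(1-\Phi)$ is an additive endomorphism of $\Lambda$ commuting with $z$.

View $\Lambda/z^{c+1}\Lambda$ as a vector group over $k$. On it, $\delta$ is a homomorphism of algebraic groups whose differential is multiplication by $z^{2N}$. So its kernel has dimension at most $c$, and so does its cokernel $C$. The group $C$ is smooth and connected, and $z$ acts on it nilpotently. The connected subgroups $C\supset zC\supset z^2C\supset\cdots$ therefore drop in dimension until they vanish. Thus $z^cC=0$, that is,
$$z^c\Lambda\subset\delta(\Lambda)+z^{c+1}\Lambda. \tag{1}$$

Suppose $u^{-1}u'\in L^{\ge i}P(k)$ with $i\ge2c+1$. Write $u^{-1}u'\equiv1+Y \pmod{z^{i+1}}$ with $Y\in z^i\Lambda$. Put $e=i-c+2N$. By (1) there is $X\in z^e\Lambda$ with $X-\Phi X\equiv Y\pmod {z^{i+1}}$. By smoothness there is $h\in L^{\ge e}P(k)$ with $h\equiv1+X\pmod{z^{2e}}$. Then
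$$u^{-1}\sigma(h)^{-1}uh\equiv 1+X-\Phi X \pmod{z^{2e-2N}},$$
and $2e-2N\ge i+1$.

So $u_1=\sigma(h)^{-1}uh$ satisfies $u_1^{-1}u'\in L^{\ge i+1}P(k)$. The matrices $z^Nu_1^{\pm1}$ are again integral, so we can iterate. The product of the successive elements $h$ converges because $e\to\infty$. ∎

**Proof of Theorem A(1).** Since $Z_k$ is of finite type, there is $N$ such that $z^Nu^{\pm1}$ is integral for all $u\in\tilde Z(B)$ with $\pi B=0$. For such $u$ and for $h\in L^{\ge n+2N}P(B)$ we have $u^{-1}\sigma(h)^{-1}u\in L^{\ge n}P(B)$. Hence for any slice, $a$ induces a morphism of $k$-schemes of finite type
$$a_n:V_k\times P_{n+2N}\to Z^{(n)}_k .$$
It is formally smooth by Lemma 2 and (L). So it is smooth, and has open image.

Every $u\in\tilde Z(k)$ is a value of $s$ for some slice. To see this, trivialize $\tilde Z$ over an affine étale neighbourhood of $[u]$ in $Z_k$, and translate the section so that it passes through $u$. As $Z$ is an increasing union of nilpotent thickenings of $Z_k$, the neighbourhood extends to $Z$. The section extends by (L).

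Put $n_0=4N\dim G+1$. By quasi-compactness, there are finitely many slices for which the images of $a_{n_0}$ cover $Z_k^{(n_0)}$. Let $(V,s)$ be their disjoint union. By Lemma 3, $a$ is surjective on $k$-points. Therefore $a_n$ is smooth and surjective for every $n$.

Let $x\in M_b(k)$. Choose an affine étale neighbourhood $U$ of $x$ with a lift $g':U\to\tilde M_b$. After refining $U$, the restriction of $u_b(g'):U\to Z^{(n)}$ to $U_{\rm red}$ lifts through $a_n$, and then to $V\times L^+P$. By Lemma 2 and (L), this lift extends to
$$(\phi,h):U\to V\times L^+P\quad\text{with}\quad a(\phi,h)=u_b(g')\text{ in }Z^{(n)}(U).$$
Put $g=g'h^{-1}$. Then $u_b(g)=\sigma(h)u_b(g')h^{-1}=s\circ\phi$ in $Z^{(n)}(U)$. The composite $U\to V\to Z$ is formally étale by Lemma 1(b), so $\phi$ is formally étale.

Conversely, given $v\in V(k)$, take $b=s(v)^{-1}$, $x=[1]$ and $g'(x)=1$. Choose the lift through $a_n$ to send $x$ to $(v,1)$. Then $\phi(x)=v$. This last step uses only the smoothness of $a_n$, so it works for every slice. ∎

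## 3. The level covers

Assume that $Z$ is good, with $N$ as in the definition. Let $X=\operatorname{Spf}A$ be formally of finite type over $R$, with ideal of definition $J$. The ring $A$ is noetherian and $F$-finite, hence excellent.

Let $u\in\tilde Z(X)$. The matrices $(z-\zeta)^Nu^{\pm1}$ have entries in $A[[z]]$. The ring $A[[z]][1/(z-\zeta)]$ embeds in $\varprojlim(A/J^i)((z))$, so $u$ is a point of $P$ over it. Reducing modulo $z^n$ gives
$$\bar u\in P_n(A[1/\pi]),$$
which depends only on the image of $u$ in $Z^{(n)}(X)$.

The Lang map $t\mapsto\sigma(t)t^{-1}$ of $P_n$ is finite étale. So for $K_n\subset K$, the scheme
$$Q_K(u)=\{t\in P_n:\sigma(t)=\bar ut\}\big/(K/K_n)$$
is finite étale over $A[1/\pi]$. It does not depend on $n\ge1$, because $\ker(P_{n+1}\to P_n)$ is connected. If $P$ has connected fibres, $Q_{K_n}(u)$ is a $P(O)/K_n$-torsor. It classifies Frobenius-invariant trivializations of the shtuka modulo $z^n$.

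Let $A_K(u)$ be the integral closure of $A$ in $\mathcal O(Q_K(u))$. If $A[1/\pi]$ is reduced, this is a finite $A$-algebra, by excellence. For $h\in L^+P(X)$, the map $t\mapsto\bar h^{-1}t$ gives an isomorphism
$$A_K(u)\cong A_K(\sigma(h)^{-1}uh). \tag{2}$$
These isomorphisms are compatible with products of the elements $h$.

**Lemma 4.** Let $\operatorname{Spf}A_1\to\operatorname{Spf}A$ be a formally smooth map of formal schemes formally of finite type over $R$. Then $A\to A_1$ is a regular homomorphism, and $(A_1)_K(u)=A_K(u)\otimes_AA_1$. If $A[1/\pi]$ is reduced, so is $A_1[1/\pi]$.

*Proof.* A maximal ideal $\mathfrak n$ of $A_1$ is open, has residue field $k$, and lies over a maximal ideal $\mathfrak m$ of $A$. By formal smoothness, $\widehat{(A_1)}_{\mathfrak n}$ is a power series ring over $\hat A_{\mathfrak m}$. By excellence it is regular over $A_{\mathfrak m}$. Regularity descends along the faithfully flat map $(A_1)_{\mathfrak n}\to\widehat{(A_1)}_{\mathfrak n}$, so $A\to A_1$ is regular.

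Regular base change preserves reducedness and commutes with integral closure. This follows from Popescu's theorem and the smooth case [St, Tag 03GG]. ∎

By Lemma 4, the algebras $A_K(u)$ glue to finite morphisms $Z_K^{(n)}\to Z^{(n)}$ and $V_K\to V$, the latter formed with $u=s$.

For $M_b$, use $u=u_b(g)$ on affine étale charts with a lift $g$. On these charts $A[1/\pi]$ is reduced, by Lemmas 1(b) and 4. The isomorphisms (2) form a descent datum, which defines $M_{b,K}\to M_b$.

**Proof of Theorem A(2).** We truncate in the manner of [GL]. Put $f=z^n(z^q-\zeta)^{2N}$ and $H(B)=P(B[[z]]/f)$. This is a Weil restriction along a finite free algebra, hence a smooth affine $R$-group of finite type. Let $M_b^\sharp\to M_b$ be the $H$-torsor induced by $\tilde M_b$.

We have $\sigma(f)=z^n(z-\zeta)^{2Nq}$. So if $h\equiv1\pmod f$ and $u\in\tilde Z(B)$, then both $h$ and $u^{-1}\sigma(h)^{-1}u$ lie in $L^{\ge n}P(B)$. Thus $u_b$ descends to a map $M_b^\sharp\to Z^{(n)}$. It is formally smooth by Lemma 1(a) and (L).

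By (L), each affine open $\operatorname{Spf}A$ of $M_b^\sharp$ has a lift $g$ to $\tilde M_b$. Lemma 4 and (2) identify the pullbacks of both $M_{b,K}$ and $Z_K^{(n)}$ with $\operatorname{Spf}A_K(u_b(g))$. Two lifts differ by an element $h$ with $\bar h=1$, so these identifications glue:
$$M^\sharp_{b,K}:=M_b^\sharp\times_{M_b}M_{b,K}\;\cong\;M_b^\sharp\times_{Z^{(n)}}Z^{(n)}_K .$$
The two projections give the roof. ∎

**Proof of Theorem A(3).** The isomorphism follows from Lemma 4 and the equality $u_b(g)=s\circ\phi$ in $Z^{(n)}(U)$.

For the second assertion we argue as in [AJP]. The map $Y=U_{\rm red}\to V_k$ is of finite type and unramified. After shrinking $U$, it factors as a closed immersion $Y\to W_k$ followed by an étale map $W_k\to V_k$, with $W_k$ affine [EGA, 18.4.7]. Lift the latter to an étale map $W\to V$, and let $W_{/Y}$ be the completion of $W$ along $Y$.

Both $U$ and $W_{/Y}$ are formally étale over $V$, and both are unions of nilpotent thickenings of $Y$. So the identity of $Y$ extends uniquely to $V$-morphisms in both directions. By uniqueness they are inverse to each other. ∎

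**Proof of Theorem A(4).** Refining $V$ by a finite Zariski covering, we may assume that each of its pieces lies over an affine open of the given $R$-scheme. Étale algebras lift along surjections of rings. Hence $V=\operatorname{Spf}\hat D$ with $D$ of finite type over $R$.

The algebra $\mathcal O(V_K)$ is finite over $\hat D$ and étale away from $\pi$. By Elkik's theorem [El, Thm. 5], such an algebra descends to the henselization of $D$ along $\pi$. It therefore descends to a finite algebra over an étale $D$-algebra $D_1$ with $D_1/\pi=D/\pi$. This algebraizes $V_K$.

The map $W\to V$ above is the completion of an étale map to $\operatorname{Spec}D_1$. The last assertion now follows from part (3). ∎

## 4. Iwahori local models are Gorenstein

Assume (H). We use the following results of [FHLR, Thm. 1.1 and §4]; see also [PR1] for Schubert varieties of tame groups. Let $I$ be an Iwahori group scheme over $k[[z]]$. In its flag variety, let $C_w\cong\mathbb A^{\ell(w)}$ be a Schubert cell, $S_w$ its closure, and $\partial S_w=S_w\setminus C_w$ with the reduced structure.

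- **(S1)** For every parahoric $P$, the scheme $\mathbf M_{P,\mu}$ is flat and projective over $R$, normal and Cohen–Macaulay, with reduced special fibre. The special fibre of $\mathbf M_{I,\mu}$ is $\mathcal A=\bigcup_{w\in \mathrm{Adm}(\mu)}S_w$.
- **(S2)** Each $S_w$ is normal and Cohen–Macaulay, has $\chi(\mathcal O_{S_w})=1$, and is Frobenius split compatibly with its Schubert subvarieties. So $\mathcal A$ is Frobenius split, and intersections of unions of Schubert varieties are reduced.
- **(S3)** Line bundles on a Schubert variety are classified by their degrees on its one-dimensional Schubert subvarieties, and all tuples of degrees occur. The bundle $\mathcal L$ with all degrees $1$ is ample. We take it on a Schubert variety containing $\mathcal A$.

The affine Weyl group of $G$ over $k((z))$ is that of a reduced root system $\Sigma$, with Weyl group $W_0$. The cocharacter $\mu$ determines a coweight $\bar\mu$ of $\Sigma$. As a graded poset,
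$$\mathrm{Adm}(\mu)=\{w: w\le t_\lambda\text{ for some }\lambda\in W_0\bar\mu\}$$
in the extended affine Weyl group of $\Sigma$. All these translations $t_\lambda$ have the same length $d=\dim\mathcal A$.

The following lemma goes back to Haines [Ha].

**Lemma 5.** Each $v\in\mathrm{Adm}(\mu)$ of length $d-1$ lies below exactly two of the $t_\lambda$.

*Proof.* Let $v<t_\lambda$. Then $t_\lambda=\rho v$ for an affine reflection $\rho$, with linear part $s_\alpha$ say. The wall of $\rho$ separates the base alcove from its image under $t_\lambda$. Hence $\langle\alpha,\lambda\rangle\neq0$ and $s_\alpha\lambda\ne\lambda$.

If $v<t_{\lambda'}$, then $t_{\lambda'}=\rho'v$ for a reflection $\rho'$ with the same linear part. So $\lambda'-\lambda$ is a multiple of $\alpha^\vee$. As $\lambda'$ and $\lambda$ have the same norm, $\lambda'\in\{\lambda,s_\alpha\lambda\}$.

Conversely, $t_{s_\alpha\lambda}v^{-1}=t_{-\langle\alpha,\lambda\rangle\alpha^\vee}\rho$ is an affine reflection. So $v$ and $t_{s_\alpha\lambda}$ are comparable, and their lengths give $v<t_{s_\alpha\lambda}$. ∎

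**Proposition 6.** We have $\omega_{\mathcal A}\cong\mathcal L^{-1}$. Hence $\mathcal A$ and $\mathbf M_{I,\mu}$ are Gorenstein.

*Proof.* We may assume $d\ge1$. Put $\mathcal N=\omega_{\mathcal A}\otimes\mathcal L$.

*Step 1: Ramanathan's formula* (cf. [BK, §2.2]). We have
$$\omega_{S_w}\cong\mathcal L^{-1}(-\partial S_w). \tag{3}$$
Indeed, a Demazure resolution $D\to S_w$ is built from $\mathbb P^1$-bundles $f:D_i\to D_{i-1}$ with sections $\Delta\cong D_{i-1}$. The pullback of $\mathcal L$ has degree $1$ on the fibres. So $\omega_f(\Delta)\otimes\mathcal L$ has degree $0$ on the fibres, and restriction to $\Delta$ identifies it with $f^*(\mathcal L|_{D_{i-1}})$. By induction, $\omega_D\cong\mathcal L^{-1}(-\partial D)$, where $\partial D$ is the reduced preimage of $\partial S_w$. Pushing divisors forward to the normal variety $S_w$ gives (3).

*Step 2: a nonzero section of $\mathcal N$ trivializes it.* Let $\mathcal A^\circ$ be the open union of the cells of dimension at least $d-1$. For $\ell(w)=d$ put $S_w^\circ=S_w\cap\mathcal A^\circ$. This is smooth, since the singular locus of $S_w$ is a union of cells of codimension at least $2$.

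By Lemma 5, exactly two components pass through each cell of dimension $d-1$. By (S2) their intersection is reduced. So the completed local rings along such a cell are
$$k[[x,y,t_1,\dots,t_{d-1}]]/(xy).$$
Thus $\mathcal N$ is invertible on $\mathcal A^\circ$. By adjunction and (3),
$$\mathcal N|_{S_w^\circ}\cong\omega_{S_w^\circ}(\partial S_w)\otimes\mathcal L\cong\mathcal O_{S_w^\circ}.$$
Since $S_w$ is normal and projective, $\Gamma(S_w^\circ,\mathcal O)=k$. So on each $S_w^\circ$, a section of $\mathcal N$ is either zero or nowhere zero.

The sheaves $\mathcal O_{\mathcal A}$ and $\mathcal N$ are maximal Cohen–Macaulay, so each is the direct image of its restriction to $\mathcal A^\circ$. In particular $\mathcal A^\circ$ is connected, because $\mathcal A$ is. A nonzero section of $\mathcal N$ therefore trivializes it on $\mathcal A^\circ$, and hence on $\mathcal A$.

*Step 3: $h^0(\mathcal N)$ depends only on the poset.* Frobenius splitting embeds $H^i(\mathcal A,\mathcal L^{-j})$ in $H^i(\mathcal A,\mathcal L^{-jp^e})$ for all $e$. As $\mathcal A$ is Cohen–Macaulay of pure dimension $d$, Serre duality and Serre vanishing give
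$$H^i(\mathcal A,\mathcal L^{-j})=0\qquad(i<d,\ j\ge1). \tag{4}$$
Hence $h^0(\mathcal N)=h^d(\mathcal L^{-1})=(-1)^d\chi(\mathcal A,\mathcal L^{-1})$.

Build $\mathcal A$ by adding one cell at a time, in order of increasing dimension. By (S2), this filters $\mathcal O_{\mathcal A}$ with graded pieces $\mathcal O_{S_w}(-\partial S_w)$. By (3) and duality on $S_w$,
$$h^0(\mathcal N)=(-1)^d\sum_{w\in\mathrm{Adm}(\mu)}\chi(\omega_{S_w})=\sum_{w\in\mathrm{Adm}(\mu)}(-1)^{d-\ell(w)}. \tag{5}$$

*Step 4: this number is nonzero.* The right side of (5) depends only on $(\Sigma,\bar\mu)$, and not on $p$. We evaluate it in characteristic $2$.

Choose a split group over $\mathbb F_2$ with root system $\Sigma$ and simply connected derived group, having a cocharacter that lifts $\bar\mu$. A $z$-extension of the adjoint group will do. It satisfies (H), so Steps 1–3 apply to it over $\overline{\mathbb F}_2$.

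Its Schubert varieties and $\mathcal A$ are defined over $\mathbb F_2$, and the cells are affine spaces over $\mathbb F_2$. The class of $\mathcal L$ is Galois invariant by (S3), so $\mathcal L$ descends to $\mathbb F_2$ as well.

Over $\mathbb F_2$, each $\mathcal N|_{S_w^\circ}$ has exactly one nonzero section, and this section vanishes nowhere. On a cell of dimension $d-1$, the sections from the two adjacent components differ by a unit of $\mathbb F_2[t_1,\dots,t_{d-1}]$. The only such unit is $1$. So the sections glue over $\mathcal A^\circ$ and extend to $\mathcal A$. Thus (5) is nonzero.

Returning to $G$, we get $h^0(\mathcal N)\neq0$, and Step 2 gives $\mathcal N\cong\mathcal O_{\mathcal A}$. Finally, $\mathcal A$ is a Cartier divisor in $\mathbf M_{I,\mu}$ containing all closed points. So $\mathbf M_{I,\mu}$ is Gorenstein. ∎

Since the argument concerns only $\mathcal A$, it also shows that any mixed characteristic local model with this special fibre is Gorenstein (see [FHLR, Thm. 1.2]).

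## 5. Singularities at tame levels

Write $R'=R[\varpi]$ with $\varpi^m=\pi$, and put $X=\mathbf M_{P,\mu}\otimes_RR'$. Let $F$ denote the absolute $p$-Frobenius.

**Proposition 7.** There is an $\mathcal O_X$-linear map $\psi:F_*\mathcal O_X\to\mathcal O_X$ with $\psi(\varpi^{p-1})=1$.

*Proof.* First let $P=I$, and put $\mathcal E=F_*\mathcal O_X$. The $\mathcal O_{\mathcal A}$-module $\mathcal E/\varpi\mathcal E=F_*(\mathcal O_X/\varpi^p)$ has a filtration with $p$ graded pieces $F_*\mathcal O_{\mathcal A}$. Its smallest nonzero step is $F_*(\varpi^{p-1}\mathcal O_X/\varpi^p)$.

By Proposition 6, Serre duality and (4),
$$\operatorname{Ext}^1_{\mathcal A}(F_*\mathcal O_{\mathcal A},\mathcal O_{\mathcal A})^\vee\cong H^{d-1}(\mathcal A,F_*\mathcal L^{-p})=0 .$$
So a Frobenius splitting of $\mathcal A$, viewed as a map on the smallest step, extends to a map $\bar\psi:\mathcal E/\varpi\mathcal E\to\mathcal O_{\mathcal A}$ with $\bar\psi(\varpi^{p-1})=1$.

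As $\mathcal E$ has no $\varpi$-torsion, the same vanishing gives
$$\operatorname{Ext}^1_X(\mathcal E,\mathcal O_{\mathcal A})=\operatorname{Ext}^1_{\mathcal A}(\mathcal E/\varpi\mathcal E,\mathcal O_{\mathcal A})=0 .$$
Thus $\varpi$ acts surjectively on the finite $R'$-module $\operatorname{Ext}^1_X(\mathcal E,\mathcal O_X)$, which is therefore zero. Hence $\bar\psi$ lifts to $\psi:\mathcal E\to\mathcal O_X$. The function $\psi(\varpi^{p-1})$ is $1$ modulo $\varpi$, so it is a unit on the proper scheme $X$. Divide $\psi$ by it.

For general $P$, choose an Iwahori $I\to P_{k[[z]]}$. The map $\nu:\mathbf M_{I,\mu}\to\mathbf M_{P,\mu}$ is proper and birational with normal target, so $\nu_*\mathcal O=\mathcal O$. This persists over $R'$, and we push $\psi$ forward. ∎

A reduced $F$-finite noetherian ring $D$ is *strongly $F$-regular* if, for every nonzerodivisor $c$, some $D$-linear map $F^e_*D\to D$ sends $c$ to $1$. We use two facts from [HH, Thms. 3.1 and 3.3].

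- **(a)** Such rings are normal and Cohen–Macaulay. The property passes to direct summands and descends along faithfully flat maps.
- **(b)** It suffices to check the condition for one nonzerodivisor $c$ such that $D[1/c]$ is strongly $F$-regular, for example regular.

**Proof of Theorem B.**

*The scheme $X$.* Its geometric generic fibre is a Schubert variety in an affine Grassmannian. This is strongly $F$-regular because $p\nmid|\pi_1(G_{\rm der})|$ [Ca1, Thm. 1.4]. By (a), so is the generic fibre. By Proposition 7 and (b), every affine open of $X$ is strongly $F$-regular.

*The charts.* By Theorem A(3), $M_b$ is covered by étale charts $\operatorname{Spf}A$ of the following kind. There is an affine open $\operatorname{Spec}D\subset\mathbf M_{P,\mu}$ such that $A$ is the completion of an étale $D$-algebra along an ideal containing $\pi$. Put $D'=D\otimes_RR'$ and $A'=A\otimes_RR'$.

The maps $D\to A$ and $D'\to A'$ are regular. So $A$ and $A'$ are normal, and $A/\pi$ is reduced. Moreover
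$$F_*^eA'=A'\otimes_{D'}F_*^eD',$$
because this holds for étale maps and for completions of $F$-finite noetherian rings.

*The cover is étale in codimension one.* Let $C$ be the integral closure of $A'$ in $\mathcal O(Q_K(u))\otimes_RR'$. Then $\operatorname{Spf}C$ is a chart of $M'_{b,K}$, and $C$ is étale over $A'$ away from $\varpi$.

At a height one prime of $A$ containing $\pi$, the element $\pi$ is a uniformizer. The cover $Q_K(u)$ is a quotient of a torsor under a group of order $m$. So it is tamely ramified there, with ramification indices dividing $m$. By Abhyankar's lemma, $A'\to C$ is étale in codimension one.

*Extending maps.* It follows, as in [Wa], that every $D'$-linear map $F^e_*D'\to D'$ extends to a $C$-linear map $F_*^eC\to C$. It extends by base change to $A'$, and then to the étale locus of $\operatorname{Spec}C$. It extends over the rest because $C$ is normal and the complement has codimension at least $2$.

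*Part (1).* Choose a nonzero $c\in\varpi D'$ with $D'[1/c]$ regular. Some map $F_*^eD'\to D'$ sends $c$ to $1$, and we extend it to $C$. As $C[1/c]$ is regular, $C$ is strongly $F$-regular by (b). The ring $A_K(u)=C^{\operatorname{Gal}(R'/R)}$ is a direct summand of $C$, since $p\nmid m$. So it is strongly $F$-regular by (a).

*Part (2).* Extend $\psi$ to $C$. The map $x\mapsto\psi(\varpi^{p-1}x)$ sends $1$ to $1$ and $\varpi C$ into $\varpi C$. So $C/\varpi$ is Frobenius split, and hence reduced.

*Part (3).* If $P$ is Iwahori, then $D$, $D'$, $A$ and $A'$ are Gorenstein by Proposition 6. So $\operatorname{Hom}_{A'}(C,A')$ is a canonical module of the Cohen–Macaulay ring $C$. The trace defines a map $C\to\operatorname{Hom}_{A'}(C,A')$ of reflexive $A'$-modules. It is an isomorphism in codimension one, hence an isomorphism. So $C$ is Gorenstein. ∎

## 6. Two computations

### 6.1 The pro-$p$ Iwahori model

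Assume (H). Let $G$ be split, $P$ a standard Iwahori, $R=k[[\zeta]]$, and $K$ the pro-$p$ radical of $P(O)$. Let $T$ be the split maximal torus, viewed also as the reductive quotient of $P_1$.

For a slice $V=\operatorname{Spf}D$ and $\lambda\in W_0\mu$, let $V_\lambda$ be the preimage of the component of $\mathcal A$ through the point $\lambda(z)$. Then
$$\mathcal O_{V_K}=\bigoplus_{\chi}\mathcal O_V\Big(\sum_{\lambda\in W_0\mu}\Big\lfloor\frac{\langle\chi,\lambda\rangle}{q-1}\Big\rfloor V_\lambda\Big)\,\chi(t),\qquad \chi(t)^{q-1}=\chi(\bar s), \tag{6}$$
where $\chi$ runs through representatives of $X^*(T)/(q-1)X^*(T)$.

*Proof.* The kernel of $P_1\to T$ is connected, so $Q_K(s)$ is the pullback of the $(q-1)$-th power map of $T$. Its ring is $\bigoplus_\chi D[1/\zeta]\,\chi(t)$. The integral closure of $D$ is the sum of its $T(\mathbb F_q)$-eigenspaces. Since $D$ is normal, $y\chi(t)$ is integral exactly when $y^{q-1}\chi(\bar s)\in D$.

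It remains to show that $\chi(\bar s)$ has order $\langle\chi,\lambda\rangle$ along $V_\lambda$. Changing the section $s$ multiplies $\chi(\bar s)$ by a unit, so we may compute with any local section near $\lambda(z)$. This point lies on only one component of the special fibre, which is reduced. So near it, $\chi(\bar s)$ is a unit times a power of $\zeta$. At the $R$-point $\lambda(z-\zeta)$ of $Z$, its value is a unit times $(-\zeta)^{\langle\chi,\lambda\rangle}$. ∎

By Theorem A(3), formula (6) describes $M_{b,K}$ étale locally, for every $b$.

### 6.2 Wild levels

Let $P=GL_r$, $\mu=(1,0,\dots,0)$ and $R=k[[\zeta]]$, so that $\mathbf M_{P,\mu}=\mathbb P^{r-1}$. This is the Lubin–Tate setting of [Dr]. Over a standard affine chart we have the slice
$$s=\begin{pmatrix}0&1&&\\ &\ddots&\ddots&\\ &&0&1\\ z-\zeta&-a_1&\cdots&-a_{r-1}\end{pmatrix}.$$
For $n=1$, the solutions of $\sigma(t)=\bar st$ are the matrices $(x_j^{q^{i-1}})_{i,j}$, where $x_1,\dots,x_r$ is an $\mathbb F_q$-basis of the roots of
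$$x^{q^r}+a_{r-1}x^{q^{r-1}}+\dots+a_1x^q+\zeta x .$$
By Dickson's theorem, $k[\zeta,a_1,\dots,a_{r-1}]=k[x_1,\dots,x_r]^{GL_r(\mathbb F_q)}$. So $V_{K_1}$ is the $\zeta$-adic completion of $\operatorname{Spec}k[x_1,\dots,x_r]$, with its linear action.

Let $\Gamma\subset GL_r(\mathbb F_q)$ be any subgroup, and let $K$ be its preimage in $P(O)$. The completed local ring of $V_K$ above the origin is $k[[x_1,\dots,x_r]]^\Gamma$. The converse in Theorem A(1) holds for every slice. Together with Lemma 4, it shows that this ring is a completed local ring of some $M_{b,K}$.

Take $r=6$, and let $\Gamma\cong\mathbb Z/p$ be generated by a unipotent matrix with three Jordan blocks of size $2$. By Ellingsrud–Skjelbred [ES], the invariant ring has depth $5$, while its dimension is $6$. So $M_{b,K}$ is not Cohen–Macaulay, and the hypothesis on $K$ in Theorem B cannot be dropped.
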